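# The exceptional APN conjecture outside the Gold degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial over a finite field of characteristic 2 is exceptional APN if it is almost perfect nonlinear over infinitely many extensions. Aubry, McGuire and Rodier conjectured that every such polynomial is equivalent to a Gold or a Kasami monomial. We prove the conjecture in every degree that is not a sum of two powers of 2. In these degrees, an exceptional APN polynomial is a Kasami monomial composed on both sides with affine polynomials, up to affine terms. This settles the Kasami degrees and all their multiples by powers of 2. Together with earlier results, it proves the conjecture in every degree not divisible by 4.

*Keywords:* APN function; exceptional polynomial; Kasami exponent; algebraic surface; Newton polygon.

## 1. Introduction

Let $q$ be a power of 2. A polynomial $f\in\mathbb F_q[X]$ is *almost perfect nonlinear* (APN) on $\mathbb F_q$ if $f(x+a)+f(x)=b$ has at most two solutions in $\mathbb F_q$ whenever $a\ne0$. It is *exceptional APN* if it is APN on infinitely many extensions of $\mathbb F_q$.

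A polynomial is *additive* if all its exponents are powers of 2, and *affine* if it is additive up to a constant. Affine terms do not affect the APN property, so we discard them before taking degrees.

The known exceptional exponents are the *Gold numbers* $2^k+1$ and the *Kasami numbers* $4^k-2^k+1$. Hernando and McGuire [12], completing [13, 15], proved that there are no other odd ones. Aubry, McGuire and Rodier [3] conjectured that every exceptional APN polynomial is CCZ-equivalent to one of these monomials.

The study of exceptional scattered polynomials by Bartoli and Zhou [6] and by Bartoli and Montanucci [5] adapts the intersection-theoretic method developed for this problem. The scattered classification has since been completed [4], while the APN conjecture has remained open. The following cases are known.

**Theorem 1.1.**
1. [3] No exceptional APN polynomial has odd degree other than a Gold or Kasami number.
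2. [3] No exceptional APN polynomial of degree $2e$, with $e$ odd, has a term of odd degree.
3. [1] The conjecture holds when the degree is a Gold number.

There are partial results in degree $4e$ [7, 19] and in Kasami degree [2, 9]. Quadratic polynomials are treated in [20].

The problem is geometric. On the space $x_1+x_2+x_3+x_4=0$, put
$$\Phi_f=f(x_1)+f(x_2)+f(x_3)+f(x_4),$$
and write $\Phi_m$ when $f=X^m$. The surface $\mathcal S_f:\Phi_f=0$ contains the three *trivial planes* $x_1=x_l$, and $f$ is APN exactly when all rational points of $\mathcal S_f$ lie on them. A *component* will always be absolutely irreducible. The Lang–Weil bound [16] gives the following standard fact; see [3].

**Lemma 1.2.** If $f\in\mathbb F_q[X]$ is exceptional APN, the only components of $\mathcal S_f$ defined over $\mathbb F_q$ are the trivial planes.

Our main result is the following.

**Theorem 1.3.** Let $f\in\mathbb F_q[X]$ be exceptional APN, and suppose that $\deg f$ is not a sum of two powers of 2. Then, up to affine terms,
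$$f(X)=L\big(M(X)^{4^k-2^k+1}\big),\qquad k\ge2,$$
where $L\in\mathbb F_q[X]$ is additive and $M\in\mathbb F_q[X]$ is affine. On every sufficiently large extension on which $f$ is APN, both $L$ and $M$ are permutations. Thus $f$ is EA-equivalent, and hence CCZ-equivalent, to a Kasami monomial there.

Combining this with Theorem 1.1 gives:

**Corollary 1.4.** The conjecture of Aubry, McGuire and Rodier holds in every degree other than $2^j(2^k+1)$ with $j\ge2$. In particular, it holds in every degree not divisible by 4.

We do not settle the degrees $2^j(2^k+1)$ with $j\ge 2$.

The main difficulty in even degree is that $\mathcal S_f$ is non-reduced at infinity, so different components may be tangent along a whole curve. We separate their branches with a Newton polygon. Our use of Frobenius under specialization is in the spirit of Guralnick, Tucker and Zieve [11]. The final comparison of homogeneous parts is a local version of the one in [3, 9].

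## 2. An approach based on branches at infinity

The proof has three steps.

1. We show that Frobenius fixes no nontrivial branch of $\mathcal S_f$ at infinity. This restricts the degree of $f$ and its Newton polygon.
2. When the odd part of the degree is a Kasami number, we show that each nontrivial curve at infinity lies on only one component.
3. We compare $f$ with $M(X)^e$ at the singular points at infinity.

Let $K=\overline{\mathbb F}_q$. Write $f=\sum_m\Lambda_m(X^m)$, where $m\ge3$ is odd and each $\Lambda_m$ is additive. Under composition, additive polynomials over $\mathbb F_q$ form a left and right Euclidean ring [18]. If $L$ is a greatest common left factor of the $\Lambda_m$, then $f=L(f_1)$ and $\Phi_{f_1}\mid\Phi_f$. The degrees of $f$ and $f_1$ have the same odd part. We may therefore assume the following from now on.

- **[C1]** $f$ is monic of degree $D=2^je$, with $e\ge3$ odd, and has no affine terms.
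- **[C2]** $\sum_m\Lambda_m\circ U_m=X$ for some additive polynomials $U_m$.
- **[C3]** The only components of $\mathcal S_f$ defined over $\mathbb F_q$ are the trivial planes.

For $a\in K$ there is a unique expression
$$a\Lambda_m(X)=B_{m,a}(X)^2+B_{m,a}(X)+\Lambda_m^*(a)X \tag{2.1}$$
with $B_{m,a}$ additive. If $\Lambda_m=\sum b_iX^{2^i}$, then $\Lambda_m^*(a)=\sum(ab_i)^{1/2^i}$. Both $B_{m,a}$ and $\Lambda_m^*(a)$ are additive in $a$.

The $\Lambda_m^*$ have no common zero $a\neq0$, since [C2] would then give $aX=\Theta^2+\Theta$ for a polynomial $\Theta$. Also by [C2], $f'$ is nonconstant. Singular points of $\mathcal S_f$ satisfy $f'(x_1)=\dots=f'(x_4)$, so $\Phi_f$ is squarefree.

### 2.1. The Newton polygon

Let $E\supset K$ be algebraically closed of transcendence degree at least 3. Let $\Omega$ be the field of Hahn series over $E$ in decreasing rational powers of a variable $\theta$. It is algebraically closed [17], and $\operatorname{Aut}(E)$ acts on it coefficientwise. We write $\deg x$ for the degree in $\theta$, $\bar x$ for the leading coefficient, and $x^{(\lambda)}$ for the coefficient of $\theta^\lambda$.

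Call $(x,y)$ a *generic pair* if $\deg x=\deg y=1$ and $\bar x/\bar y\notin K$. In that case $\deg$ restricts to the total degree on $K(x,y)$. So any two generic pairs correspond under a degree-preserving $K$-isomorphism of the algebraic closures of the fields they generate. A point of $\mathcal S_f(\Omega)$ with two coordinates forming a generic pair lies on exactly one component.

Let $n_i$ and $c_i$ be the degree and leading coefficient of the Hasse derivative $f^{[2^i]}$, when it is nonzero. For rational $\lambda<1$, put
$$N(\lambda)=\max_i(n_i+2^i\lambda),\qquad I(\lambda)=\{i:n_i+2^i\lambda=N(\lambda)\}.$$
Then $I(\lambda)=\{j\}$ for $\lambda$ close to 1, with $n_j=2^j(e-1)$, and $I(\lambda)=\{0\}$ for $\lambda\ll0$. We call $\lambda$ a *break* if $|I(\lambda)|>1$. The indices $\min I(\lambda)$ and $\max I(\lambda)$ are the *vertices*.

If $i\in I(\lambda)$, then $2^i$ is the lowest binary digit of the exponent $n_i+2^i$, because a lower digit would give a larger value in the maximum. In particular $2^i\mid n_i$.

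If $t$ has lowest binary digit $2^i$, then $\deg f^{[t]}\le n_i-(t-2^i)$. Hence only powers of 2 contribute to the leading part of Taylor's formula. For $\mathbf x\in\mathcal S_f(\Omega)$ with all coordinates of degree 1, and for $H_1+\dots+H_4=0$, we get
$$\theta^{-N(\lambda)}\Phi_f(\mathbf x+\theta^\lambda\mathbf H)=\mathcal L_\lambda(\mathbf H)+(\text{negative degree}),\qquad
\mathcal L_\lambda(\mathbf H)=\sum_{i\in I(\lambda)}\sum_{l=1}^4c_i\bar x_l^{\,n_i}H_l^{2^i}. \tag{2.2}$$

Put
$$F_\lambda(u,v;H)=\sum_{i\in I(\lambda)}c_i(u^{n_i}+v^{n_i})H^{2^i}.$$
Since $\Omega$ is algebraically closed, every root of a nonzero reduced polynomial lifts. Thus (2.2) has the following consequence, which also holds after permuting the coordinates.

**(∗)** Suppose $(x_3,x_4)$ is a generic pair. As $h$ runs over the elements with $\deg h\le\lambda$ and $(x_1,x_2,x_3+h,x_4+h)\in\mathcal S_f$, the coefficient $h^{(\lambda)}$ runs over all roots of $F_\lambda(\bar x_3,\bar x_4;H)$.

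A *Frobenius automorphism* of $E$ is one inducing $x\mapsto x^q$ on $K$. A generic point of an absolutely irreducible variety over $\mathbb F_q$ is fixed by some Frobenius automorphism.

**Lemma 2.1.** Let $\sigma$ be a Frobenius automorphism.

1. If $\sigma$ fixes $u,v\in E^*$ and $u/v\notin K$, then $\sigma$ fixes no nonzero root of any $F_\lambda(u,v;H)$.
2. Let $\mathbf x\in\mathcal S_f(\Omega)$, where $(x_1,x_2)$ and $(x_3,x_4)$ are generic pairs, and let $\lambda\le1$. Suppose $\sigma$ fixes $x_1$, $x_2$ and the part of $x_3$ of degree at least $\lambda$. Then $\sigma$ fixes a point $(x_1,x_2,x_3+h,x_4+h)\in\mathcal S_f$ with $\deg h<\lambda$.

*Proof.* We first prove (2) for a given $\lambda$, assuming (1) for all breaks below $\lambda$. The third coordinates of the points in question form a finite $\sigma$-stable set. If it has more than one element, let $\lambda'<\lambda$ be the largest degree of a difference.

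By (∗), the coefficients of $\theta^{\lambda'}$ form a coset of the space of roots of $F_{\lambda'}(\bar x_3,\bar x_4;H)$. By (1), $\sigma-1$ is bijective on that space. So $\sigma$ fixes an element of the coset. Restrict to the points with that coefficient and repeat.

We now prove (1) by induction on the breaks, in increasing order. Suppose $\sigma$ fixes a root $\beta\ne0$ of $F_\lambda(u,v;H)$. Apply (∗) to $(u\theta,v\theta,u\theta,v\theta)$. We obtain a point whose third coordinate is $u\theta+\beta\theta^\lambda$ plus lower terms. By (2), we may take this point to be fixed by $\sigma$. It lies on no trivial plane, and the unique component through it is defined over $\mathbb F_q$. This contradicts [C3]. ∎

**Proposition 2.2.** The number $e$ is a Gold or Kasami number.

*Proof.* Otherwise, by [12], $\Phi_e$ has an absolutely irreducible factor over $\mathbb F_2$ that is not a trivial plane. Let $(u_1,\dots,u_4)$ be a generic point of this factor, fixed by a Frobenius automorphism $\sigma$. Since $Y^e+Z^e$ is not a constant multiple of $(Y+Z)^e$, neither $u_1/u_2$ nor $u_3/u_4$ is constant.

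The leading form of $\Phi_f$ is $\Phi_e^{2^j}$. Hence $\mathcal S_f$ has a point with $x_1=u_1\theta$, $x_2=u_2\theta$ and $x_3=u_3\theta+\cdots$. By Lemma 2.1(2) with $\lambda=1$, we may take it to be fixed by $\sigma$. This contradicts [C3]. ∎

### 2.2. The vertices

The next lemma uses the classical argument on Jordan sets; see [8, §7.4].

**Lemma 2.3.** Let $P\in\mathbb F_q[X]$ satisfy $P'\ne0$. Suppose that $0$ is a root of multiplicity $\mu\ge2$ and that all other roots are simple. If every absolutely irreducible factor of $P(X)+P(Y)$ defined over $\mathbb F_q$ is linear, then $P\in\mathbb F_q[X^\mu]$.

*Proof.* Let $G$ be the geometric monodromy group, acting on the roots of $P(X)=u$. Call a set of roots a *Jordan set* if the pointwise stabilizer of its complement is transitive on it. Inertia at $u=0$ gives a Jordan set $\Gamma$ of size $\mu$.

Let $B\supseteq\Gamma$ be a connected component of the hypergraph formed by the $G$-translates of $\Gamma$. These components form a block system, which the arithm  etic monodromy group also preserves. If $B=\Gamma$, then $P=P_1(P_2)$, where $P_2$ has degree $\mu$ and is totally ramified at $0$ and $\infty$. This gives the conclusion.

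Suppose $B\ne\Gamma$, and choose a maximal Jordan set $\Gamma^*$ with $\Gamma\subseteq\Gamma^*\subsetneq B$. By connectedness, some translate of $\Gamma^*$ meets both $\Gamma^*$ and $B\setminus\Gamma^*$. The union of two intersecting Jordan sets is a Jordan set, so this translate and $\Gamma^*$ cover $B$. Hence $|\Gamma^*|>|B|/2$.

For $\omega\in B\setminus\Gamma^*$, the group $G_\omega$ therefore has a unique orbit in $B$ of size greater than $|B|/2$. The arithmetic stabilizer of $\omega$ preserves this orbit. It corresponds to a nonlinear absolutely irreducible factor defined over $\mathbb F_q$, a contradiction. ∎

**Proposition 2.4.** Every break satisfies $\lambda\le0$. At every vertex $i$, the odd part of $n_i$ is at most that of $n_j$, and $v_2(n_i)\le v_2(n_j)$.

*Proof.* Let $\lambda$ be a break, with $i_0=\min I(\lambda)$ and $i_1=\max I(\lambda)$. We claim that if $v_2(n_{i_0})\ne v_2(n_{i_1})$, then the smaller of $n_{i_0},n_{i_1}$ divides the larger.

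Let $w$ be the smaller of the two valuations. For $i\in I(\lambda)$ with $i<i_1$, we have $v_2(n_i-n_{i_1})=v_2(\lambda)+i$, and this equals $w$ when $i=i_0$. Hence
$$\sum_{i\in I(\lambda)}c_iX^{n_i}=P(X)^{2^w},$$
where one exponent of $P$ differs in parity from all the others. So either $XP'$ or $XP'+P$ is a monomial. It follows that $P'\ne0$ and that the nonzero roots of $P$ are simple.

By Lemma 2.1(1), applied with $H=1$, the ratio $X/Y$ is constant on every component of $P(X)=P(Y)$ defined over $\mathbb F_q$. The claim now follows from Lemma 2.3, and is immediate if $0$ is a simple root.

If the largest break were positive, we would have $n_j<n_{i_0}<n_j+2^j$. The two valuations would then differ, contradicting the claim. Thus $\lambda\le0$ and $n_{i_0}\le n_{i_1}$ at every break. These two numbers either have the same valuation, or the first divides the second. In both cases, neither the odd part nor the valuation increases from $i_1$ to $i_0$. ∎

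## 3. Exceptional APN polynomials of degree $2^j(4^k-2^k+1)$

From now on $r=2^k\ge4$ and $e=r^2-r+1$. By Proposition 2.4, the odd part of $n_i$ is at most $r-1$ at every vertex.

### 3.1. The curves at infinity

For $\alpha\in\mathbb F_r\setminus\mathbb F_2$, let $\mathcal P_\alpha:P_\alpha=0$ be the curve in the plane at infinity parametrized by
$$s\longmapsto\big((1+\alpha)s^{r+1}:\ \alpha:\ \alpha(1+\alpha)(s+1)^{r+1}:\ ((1+\alpha)s+\alpha)^{r+1}\big). \tag{3.1}$$
The factorization below is due to Janwa and Wilson [14]. We include a proof because we need the parametrization.

**Lemma 3.1.**
1. Up to a constant, $\Phi_e$ is the product of the three trivial linear forms and the $r-2$ distinct forms $P_\alpha$, each of degree $r+1$.
2. At a point $p$ with all coordinates in $\mathbb F_r^*$, each $\mathcal P_\alpha$ has multiplicity at most 2, and $\Phi_e$ has an ordinary $(r+1)$-fold point.

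*Proof.* The four coordinates in (3.1) sum to zero. Raising them to the power $e$ replaces $r+1$ by $r^3+1$, so their $e$-th powers also sum to zero.

In the chart $x_2\ne0$, the parametrization is affinely equivalent to $s\mapsto(s^{r+1},s^r+s)$. This is a birational immersion, and the fibre through $s$ is contained in $\{s,s^r\}$. This gives the degree and the bound on multiplicities. The curve $\mathcal P_\alpha$ meets $x_1=0$ only at $(0:1:1+\alpha:\alpha)$, so the curves are distinct. Since $(r-2)(r+1)=e-3$, (1) follows.

Use local coordinates $p+\mathbf h$ with $h_1=0$ and $h_4=h_2+h_3$. For $t\ge1$, the binary form
$$Q_t=\sum_lp_l^{-1}h_l^{2^t+1} \tag{3.2}$$
is a pairing of $(h_2,h_3)$ with $(h_2^{2^t},h_3^{2^t})$ whose matrix has determinant $p_1/(p_2p_3p_4)\ne0$. Hence $Q_t$ is squarefree. The initial form of $\Phi_e$ at $p$ is $Q_k$. ∎

**Lemma 3.2.** Let $P=X^tR(X)^{2^u}\in K[X]$, where $t\ge1$, $R$ is squarefree and $R(0)\ne0$. Let $(\xi_1,\dots,\xi_4)\in E^4$ represent a point of $\mathcal P_\alpha$ not defined over $K$. If $P(\xi_1)=\dots=P(\xi_4)$, then the odd part of $\deg P$ exceeds $r+1$.

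*Proof.* The $\xi_l$ generate a function field of one variable containing the parameter $s$. Let $v$ be a valuation above $s=0$, and put $\varepsilon=v(s)$. Then
$$v(\xi_1)=v(\xi_2)+(r+1)\varepsilon,\qquad v(\xi_3)=v(\xi_2).$$
If $v(\xi_2)\ne0$, then $v(P(\xi_2))<v(P(\xi_1))$, which is impossible. So $v(\xi_2)=0$, and the common value of $P$ has order $t(r+1)\varepsilon$.

Consequently $\xi_2$ and $\xi_3$ reduce to roots of $R$. Each differs from its residue by an element of order $t(r+1)\varepsilon/2^u$. But $\xi_3/\xi_2=(1+\alpha)(s+1)^{r+1}$ differs from its residue by an element of order exactly $\varepsilon$. Hence $2^u\ge t(r+1)$.

Therefore $\deg P=t+2^u\deg R$ has the same 2-adic valuation as $t$, and is at least $t(r+2)$. ∎

### 3.2. One component through each curve

**Proposition 3.3.** For each $\alpha$, exactly one irreducible factor of $\Phi_f$ over $K$ has leading form divisible by $P_\alpha$.

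*Proof.* Say that $\mathbf x\in\mathcal S_f(\Omega)$ has *type $\alpha$* if its coordinates have degree 1 and $\bar{\mathbf x}$ is a point of $\mathcal P_\alpha$ not defined over $K$. It suffices to prove that two points of type $\alpha$ with the same $x_1$, $x_2$ and $\bar{\mathbf x}$ lie on the same component.

**Step 1: a distance between branches.** Let $d$ be the largest $m$ with $\Lambda_m\ne0$, and let $T=\ker\Lambda_d^*$. For $a\in T$, put
$$g_a=\sum_mB_{m,a}(X^m),\qquad f_a=\sum_m\Lambda_m^*(a)X^m.$$
Then $af=g_a^2+g_a+f_a$. For $a\ne0$, the degree $d(a)$ of $f_a$ is odd and satisfies $3\le d(a)<d$.

Let $\mathbf x,\mathbf y$ have type $\alpha$, and suppose that $\mathbf h=\mathbf x+\mathbf y$ has degree at most $\lambda<1$. Put
$$\delta_a=\delta_a(\mathbf x,\mathbf y)=\Phi_{g_a}(\mathbf x)+\Phi_{g_a}(\mathbf y).$$
This is additive in $a$. For $a\ne0$,
$$\delta_a^2+\delta_a=\Lambda^*_{d(a)}(a)\Big(\sum_l\bar x_l^{\,d(a)-1}h_l^{(\lambda)}\Big)\theta^{d(a)-1+\lambda}+(\text{lower terms}). \tag{3.3}$$

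For $\lambda=1-d$ we have $N(\lambda)=0$. Writing $Y=\sum_l\bar x_l^{\,d-1}h_l^{(1-d)}$, we get
$$\Lambda_d(Y)=\mathcal L_{1-d}(\mathbf h^{(1-d)})=0,\qquad \delta_a=B_{d,a}(Y)+(\text{negative degree}). \tag{3.4}$$

The pairing $\ker\Lambda_d\times T\to\mathbb F_2$, $(Y,a)\mapsto B_{d,a}(Y)$, is perfect; this is the usual duality for additive polynomials [10]. Indeed, the two groups have equal order. For $a\ne0$, (2.1) reads $a\Lambda_d=B_{d,a}(B_{d,a}+1)$, so $B_{d,a}$ takes the value 1 on $\ker\Lambda_d$.

Define the ultrametric
$$\operatorname{dist}(\mathbf x,\mathbf y)=\max\Big(\deg(\mathbf x+\mathbf y),\ \max\{1-d(a):\deg\delta_a\ge0\}\Big).$$

Suppose the proposition fails. Choose a pair $\mathbf x,\mathbf x^*$ with the same $x_1,x_2,\bar{\mathbf x}$, lying on different components, whose distance $\lambda<1$ is minimal. The minimum exists because all generic pairs are isomorphic. For the same reason, we may assume
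$$x_1=\theta+u_1\theta^\lambda,\qquad x_2=u_0\theta+u_2\theta^\lambda,$$
where $u_0,u_1,u_2$ are algebraically independent over $K$. Let $E_0$ be the algebraic closure of $K(u_0)$ in $E$. Let $T'\subseteq T''$ be the subspaces of $T$ whose nonzero elements satisfy $d(a)<1-\lambda$ and $d(a)\le1-\lambda$, respectively.

**Step 2: a centre defined over $E_0$.** We find $\mathbf y\in\mathcal S_f$ with $y_1=\theta$, $y_2=u_0\theta$ and $\operatorname{dist}(\mathbf x,\mathbf y)\le\lambda$.

Set $H_1=u_1$ and $H_2=u_2$ in (2.2). The reduction is a nonconstant polynomial in $H_3$. Lifting a root gives $\mathbf y$ with $\deg(\mathbf x+\mathbf y)\le\lambda$. If $\lambda<1-d$, then (3.4) shows that this $\mathbf y$ works.

Otherwise, by (3.3), the constant terms of the $\delta_a$ define a homomorphism $T'\to\mathbb F_2$. By (∗), (3.4) and the perfect pairing, we can move $y_3,y_4$ by an element of degree at most $1-d$ so that this homomorphism vanishes. This gives the required point. Its coordinates are algebraic over $K(u_0,\theta)$, so all their coefficients lie in $E_0$.

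**Step 3: reduction around the centre.** Choose a basis $a_1,\dots,a_\ell$ of a complement of $T'$ in $T''$. To a point $\mathbf z$ with $\operatorname{dist}(\mathbf z,\mathbf y)\le\lambda$, attach the data
$$\mathbf H=(\mathbf z+\mathbf y)^{(\lambda)},\qquad \Delta_\nu=\delta_{a_\nu}(\mathbf z,\mathbf y)^{(0)}.$$
Points with equal data have distance less than $\lambda$. By (2.2) and (3.3), the data satisfy
$$\mathcal L_\lambda(\mathbf H)=0,\qquad
\Delta_\nu^2+\Delta_\nu+\Lambda^*_{1-\lambda}(a_\nu)\sum_l\bar x_l^{\,-\lambda}H_l=0. \tag{3.5}$$
We claim that the data lie on an irreducible surface $\mathcal G$ defined over $E_0$.

If $\lambda=1-d$, then $T'=T$ and $\ell=0$. Equation (3.4) and the perfect pairing force $Y=0$, which defines a plane.

Let $\lambda\ne1-d$, so that $N(\lambda)\ne0$. Take for $\mathcal G$ the algebraic group defined by (3.5). It is the two-dimensional kernel of a surjective homomorphism of vector groups.

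Suppose $\mathcal G$ is disconnected. Dividing the source by a subgroup of index 2 in $\mathcal G$ gives an Artin–Schreier isogeny onto the target. Hence some nontrivial linear combination of the left sides of (3.5), with coefficients $b,\beta_1,\dots,\beta_\ell$, has the form $\Theta^2+\Theta$ with $\Theta$ additive.

A polynomial $\sum b_iZ^{2^i}$ has this form exactly when $\sum b_i^{1/2^i}=0$. Applied to $\Delta_\nu$, this gives $\beta_\nu\in\mathbb F_2$. Applied to $H_1,H_2,H_3$, it shows that
$$\gamma\,\bar x_l^{\,-\lambda}+\sum_{i\in I(\lambda)}(bc_i)^{1/2^i}\bar x_l^{\,m_i}$$
is independent of $l$. Here
$$m_i=n_i/2^i=N(\lambda)/2^i-\lambda,\qquad \gamma=\sum_\nu\beta_\nu\Lambda^*_{1-\lambda}(a_\nu)\in K.$$

If some $\beta_\nu\ne0$, then $\gamma\ne0$. In that case $-\lambda$ is a positive integer and $\lambda>1-d$, so $N(\lambda)>0$. Since the ratios $\bar x_l/\bar x_{l'}$ are nonconstant, we must have $b\ne0$.

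Rescale $\bar{\mathbf x}$ by $b^{1/N(\lambda)}$. We obtain a representative $(\xi_l)$ of the same point of $\mathcal P_\alpha$ on which
$$P(X)=\gamma X^{-\lambda}+\sum_{i\in I(\lambda)}c_i^{1/2^i}X^{m_i}$$
takes four equal values. In particular, $P$ is not a monomial.

Let $i_1=\max I(\lambda)$. Every other exponent of $P$ differs from $m_{i_1}$ by an odd multiple of $N(\lambda)/2^{i_1}$. Thus $P=X^{m_{i_1}}R_1^{2^u}$, where the Laurent polynomial $R_1$ has constant term $c\ne0$ and all its other exponents are odd. Since $XR_1'=R_1+c$, its nonzero roots are simple. So Lemma 3.2 applies to $P$.

However, $\deg P=n_i/2^i$ for a vertex $i$, and its odd part is at most $r-1$. This contradiction proves the claim.

**Step 4: conclusion.** The data of both $\mathbf x$ and $\mathbf x^*$ have $(H_1,H_2)=(u_1,u_2)$, so both are generic points of $\mathcal G$ over $E_0$. Some $\tau\in\operatorname{Aut}(E/E_0)$ therefore maps the first to the second. It fixes $x_1$, $x_2$ and $\mathbf y$.

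Now $\operatorname{dist}(\tau\mathbf x,\mathbf x^*)<\lambda$, so by minimality these two points lie on the same component. Since $\tau$ fixes $K$, this component also contains $\mathbf x$. This is a contradiction. ∎

### 3.3. The singular points at infinity

Let $p$ be a point at infinity with coordinates in $\mathbb F_r^*$. Call $p$ *separating* if there are a factor $U$ of $\Phi_f$ and a product $A$ of distinct forms $P_\alpha$ such that:

- the leading form of $U$ is $A^{2^j}$ times a form not vanishing at $p$;
- the multiplicity of $A$ at $p$ is between 2 and $r-1$.

For $r\ge8$, let $\Sigma$ be the set of points with four distinct coordinates in $\mathbb F_r^*$. For $r=4$, let $\Sigma=\{(1:1:\omega:\omega)\}$, where $\omega\in\mathbb F_4\setminus\mathbb F_2$.

**Lemma 3.4.** If $r\ge8$, every point of $\Sigma$ is separating.

*Proof.* By Proposition 3.3, the components of $\mathcal S_f$ partition the curves $\mathcal P_\alpha$ into classes. By [C3], Frobenius maps each class to a different class of the same size. So a class contains at most $(r-2)/2$ curves.

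A point $p\in\Sigma$ lies on no trivial plane. By Lemma 3.1, each class accounts for at most $r-2$ of the $r+1$ branches at $p$. If some class accounts for at least two branches, let $U$ define its component. Otherwise, take the union of two components having one branch each. ∎

**Proposition 3.5.** If every point of $\Sigma$ is separating, then $f=M^e$ up to affine terms, for some affine $M\in\mathbb F_q[X]$.

*Proof.* Choose a monic affine polynomial $M\in\mathbb F_q[X]$ of degree $2^j$ that minimizes the degree of the non-affine part of $f+M^e$. Suppose this part is nonzero, with leading term $cX^m$. Then $m<D$. We will show that
$$m=2^j(e-1)\qquad\text{or}\qquad m=2^j(e-1)+2^i\ \text{ for some } i<j. \tag{3.6}$$
Replacing $M$ by $M+c$ or by $M+cX^{2^i}$, respectively, then lowers $m$, a contradiction.

**Step 1: a local condition on $\Phi_m$.** Fix $p\in\Sigma$, take $U$ and $A$ as in the definition, and write $\Phi_f=UV$ and $B=\Phi_e/A$. Since $\Phi_{M^e}=\Phi_e(M(x_1),\dots,M(x_4))$, Lemma 3.1 gives a factorization $\Phi_{M^e}=U_0V_0$ with leading forms $A^{2^j}$ and $B^{2^j}$.

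Homogenize with a variable $x_0$ and pass to the local ring at $p$. Then
$$UV+U_0V_0\equiv c\,x_0^{D-m}\Phi_m\pmod{x_0^{D-m+1}}.$$
After multiplying $U$ and $V$ by mutually inverse units, we have $U\equiv U_0$ and $V\equiv V_0$ modulo $x_0$.

Suppose $U=U_0+x_0^tU_1$ and $V=V_0+x_0^tV_1$, with $1\le t<D-m$. Then $U_1V_0+U_0V_1\equiv0\pmod{x_0}$. Since $A$ and $B$ are coprime, $U_1\equiv wU_0$ and $V_1\equiv wV_0$ modulo $x_0$ for some $w$. Rescaling by the unit $1+x_0^tw$ increases $t$.

On reaching $t=D-m$, we obtain
$$\Phi_m\in(A^{2^j},B^{2^j})$$
locally at $p$. Both $A$ and $B$ have at least two distinct tangents there, and one of them has multiplicity at least $r/2+1$. Hence:

**(†)** At every $p\in\Sigma$, the initial form of $\Phi_m$ either has degree at least $2^j(r/2+1)$, or is divisible by the $2^j$-th powers of two non-proportional linear forms.

**Step 2: the residue of the exponent.** Write $m=2^iu$ with $u\ge3$ odd, so that $\Phi_m=\Phi_u^{2^i}$. We claim that $u$ is congruent to $0$ or to a power of 2 modulo $r-1$. This is automatic for $r=4$.

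Let $r\ge8$. By (†), $\Phi_u$ vanishes on $\Sigma$. So for $b\in\mathbb F_r^*$, the value $\eta(b)=x^u+(x+b)^u$ is independent of $x\in\mathbb F_r\setminus\{0,b\}$. Put $\eta(0)=0$. Choosing $x$ outside the $\mathbb F_2$-span of $b$ and $b'$ shows that $\eta(b+b')=\eta(b)+\eta(b')$. Hence $x^u$ agrees on $\mathbb F_r^*$ with $\eta(x)$ plus a constant. Comparing polynomials of degree less than $r-1$ proves the claim.

**Step 3: the exponent.** Use the local coordinates of Lemma 3.1. Whenever $r-1\nmid t$, there is a point $p\in\Sigma$ with $p_2^t\ne p_3^t$.

Suppose first that $u\not\equiv1\pmod{r-1}$. For a suitable $p$, the initial form of $\Phi_u$ is the nonzero linear form $\sum_lp_l^{u-1}h_l$. By (†), $2^i\ge2^j(r/2+1)$, and hence $2^i\ge2^jr$. Since $m<2^je$, we have $u\le r-1$. Step 2 now gives $u=r-1$, and so $m=2^jr(r-1)=2^j(e-1)$.

Now suppose that $u=1+v(r-1)$, and put $t=v_2(v)\ge1$. The linear term of $\Phi_u$ at $p$ vanishes. The next possible term is
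$$\sum_lp_l^{1-2^t}h_l^{2^t}.$$

- If $k\nmid t$, this is a nonzero power of a linear form for a suitable $p$. By (†), $2^{i+t}\ge2^jr$.
- If $k\mid t$, this term vanishes, and the initial form of $\Phi_u$ is the squarefree form $Q_t$ of (3.2). By (†), either $i\ge j$, or $i<j$ and $2^i(2^t+1)\ge2^j(r/2+1)$. Both alternatives give $2^{i+t}\ge2^jr$.

Thus $2^iv$ is a positive multiple of $2^jr$. Since
$$m=2^i+2^iv(r-1)<2^j+2^jr(r-1),$$
we conclude that $2^iv=2^jr$ and $i<j$. This proves (3.6). ∎

## 4. The case $k=2$

When $e=13$, the point of $\Sigma$ lies on a trivial plane, so Lemma 3.4 does not apply. We replace it by an intersection count of the kind used in [5, 12, 13].

**Lemma 4.1.** If $r=4$, the point $(1:1:\omega:\omega)$ is separating.

*Proof.* Put $n=2^j$. Let $\Psi$ and $\Psi'$ be the irreducible factors of $\Phi_f$ attached to $P_\omega$ and $P_{\omega+1}$ by Proposition 3.3. By [C3], they are distinct and Frobenius interchanges them.

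The transposition of $x_3$ and $x_4$ also interchanges them, as the points $(0:1:1+\alpha:\alpha)$ show. The whole group $S_4$ preserves the pair $\{\Psi,\Psi'\}$. Hence all three trivial linear forms occur with the same multiplicity $\mu$ in both leading forms. The trivial planes are themselves components, so $2\mu<n$.

By Lemma 3.1, both $\mathcal P_\omega$ and $\mathcal P_{\omega+1}$ have a double point at $(1:1:\omega:\omega)$. It therefore suffices to prove $\mu=0$. Suppose $\mu>0$.

By Proposition 2.4, $n_0=\deg f'=2^w\nu$, with $\nu\in\{1,3\}$ and $2^w\le4n$. We first show that $n_0=12n$.

Put $V=\Phi_f/\Psi$. The intersection cycle of $\Psi=0$ and $V=0$ in projective space has degree $(5n+3\mu)(8n-3\mu)$. The ideal $(\Psi,V)$ contains the partial derivatives $f'(x_l)+f'(x_4)$ of $\Phi_f$.

The components of the cycle at infinity are the three trivial lines. At the generic point of each, a suitable homogenized partial derivative is a unit times $x_0^{13n-1-n_0}$. So each line has multiplicity at most $\mu(13n-1-n_0)$.

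The rest of the cycle is bounded by the cycle of the curve $f'(x_1)=f'(x_2)=f'(x_3)$. That curve meets the plane at infinity with multiplicity $4^w$ at each point of intersection. The points at infinity of the remaining cycle satisfy $x_1^\nu=\dots=x_4^\nu$. There is $\kappa=1$ such point if $\nu=1$, and there are $\kappa=7$ if $\nu=3$. Therefore
$$\kappa\,4^w\ \ge\ (5n+3\mu)(8n-3\mu)-3\mu(13n-1-n_0).$$

If $n_0\ne12n$, then $n_0\le6n$. Using $\mu<n/2$, we obtain
$$\kappa\,4^w>\tfrac{91}{4}n^2+\tfrac32\,n\,n_0.$$
For $n_0=6n$ this says $28>127/4$, which is false. In all other cases the left side is at most $16n^2$, which is again too small. Hence $n_0=12n=n_j$.

It follows that $0$ is the only break, and that
$$F_0(u,v;H)=(u^{12n}+v^{12n})\Lambda(H),$$
where $\Lambda\in\mathbb F_q[H]$ is separable. Fix a generic pair $(x,z)$. By (∗) and separability, the points $(x,x+h,z,z+h)\in\mathcal S_f$ with $\deg h<1$ correspond bijectively to the roots $h^{(0)}\in K$ of $\Lambda$. All generic pairs are isomorphic, so the component through such a point depends only on $h^{(0)}$.

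Since $\mu>0$, one of these points lies on $\Psi=0$. The point $(x,x+h,z+h,z)$ has the same form and the same $h^{(0)}$, so it also lies on $\Psi=0$. But it is the image of the first point under the transposition of $x_3$ and $x_4$, so it lies on $\Psi'=0$. Only one component passes through it, a contradiction. ∎

*Proof of Theorem 1.3.* Write $f=L(f_1)$ as in Section 2. By Lemma 1.2, $f_1$ satisfies [C1]–[C3]. The odd part $e$ of its degree is not a Gold number, so by Proposition 2.2 it is a Kasami number with $k\ge2$. Lemmas 3.4 and 4.1, together with Proposition 3.5, give $f=L(M^e)$ up to affine terms.

Let $f$ be APN on an extension $\mathbb F$. Then $M$ is injective on $\mathbb F$, since otherwise $f(x+a)+f(x)$ would be constant for some $a\ne0$.

Suppose $L(b)=0$ for some $b\in\mathbb F^*$. The form $\Phi_e$ is squarefree, so $\Phi_e+b$ is absolutely irreducible, by Eisenstein's criterion applied to its homogenization. If $\mathbb F$ is large enough in terms of $e$, this surface has an $\mathbb F$-rational point. Its preimage under $M$ is a point of $\mathcal S_f$ outside the trivial planes, a contradiction. Hence $L$ also permutes $\mathbb F$. ∎
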